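\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,tikz-cd,hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ulk}{\underline{k}}
\newcommand{\chG}{\check{G}}
\newcommand{\chB}{\check{B}}
\newcommand{\chT}{\check{T}}
\newcommand{\chX}{\check{X}}
\newcommand{\chp}{\check{\mathsf{p}}}
\newcommand{\chq}{\check{\mathsf{q}}}
\newcommand{\PX}{\mathcal{P}_X}
\newcommand{\LX}{\mathcal{L}_{\check{X}}}
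\newcommand{\LocX}{\Loc^{\check{X}}_{\check{G}}}
\newcommand{\co}{\colon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Dmod}{Dmod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\dR}{dR}
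\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\AJ}{AJ}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{A direct proof of the Feng--Wang duality theorem for periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng and Wang proved that, for the Tate, Hecke and singular Rankin--Selberg periods, the Geometric Langlands equivalence matches the graded pieces of two-step filtrations of the period sheaf and the $L$-sheaf, and that in the Tate case it matches the sheaves themselves. We give a short proof of these results. Orthogonality of characters and graded local duality take the place of derived Fourier analysis, the geometric Casselman--Shalika formula and chiral Koszul duality.
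\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classical way to recognize an $L$-function inside an automorphic period is to unfold the integral until it becomes a Dirichlet series. The basic instances are:
\begin{itemize}
\item the zeta integrals of Riemann and Tate, for $\GL_1$;
\item Hecke's Mellin transform of a form on $\GL_2$;
\item the Rankin--Selberg integral of two forms on $\GL_2$.
\end{itemize}
Feng and Wang \cite{FW} lifted these three computations, the last in a singular variant, to statements about the Geometric Langlands equivalence. In this paper we reprove their theorem by an argument that stays close to the classical one and treats one coefficient of the Dirichlet series at a time.

\subsection{Relative Langlands duality}
Let $C$ be a connected smooth projective complex curve of genus $g$. Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} attach to a $G$-variety $X$ a stack $\Bun_G^X$ over $\Bun_G$. The $!$-direct image of its constant sheaf is the \emph{period sheaf} $\PX$. To a $\chG$-variety $\chX$ they attach the map of derived stacks
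\[
\pi\co \LocX=\Map(C_{\dR},\chX/\chG)\longrightarrow\Loc_{\chG}.
\]
The direct image of the dualizing complex, suitably regraded, is the \emph{$L$-sheaf} $\LX$. When $X$ and $\chX$ are dual, they predict that the Geometric Langlands equivalence
\[
\LL_G\co\Dmod(\Bun_G)\xrightarrow{\sim}\IndCoh_{\Nilp}(\Loc_{\chG})
\]
matches normalized versions of these two objects.

\subsection{Results}
The examples of \cite{FW} are listed in Figure \ref{fig}. We adopt the normalization in which the precise theorems of \cite{FW} are stated. Thus the normalized period sheaf is $\PX[c(g-1)]$, and
\[
\LX=\bigoplus_{d\in\Z}(\pi_*\omega)_d[\epsilon d],
\]
where $(-)_d$ is the summand of weight $d$ for the scaling action on $\chX$, and we project to nilpotent singular support.

\begin{figure}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
& $G=\chG$ & $X$ & $\chX$ & $c$ & $\epsilon$\\
\hline
\textsf{Tate} & $\GL_1$ & $\A^1$ & $\A^1$ & $1$ & $0$\\
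\textsf{Hecke} & $\GL_2$ & $\GL_2/\GL_1$ & $\A^2$ & $5$ & $1$\\
\textsf{singular Rankin--Selberg} & $\GL_2\times\GL_2$ & $G\times^{\GL_2}(\A^2\setminus0)$ & $(\A^2\otimes\A^2)^{\mathrm{rank}\le1}$ & $8$ & $0$\\
\hline
\end{tabular}
\caption{The three dual pairs and their normalizations.}\label{fig}
\end{figure}

Local cohomology along the zero section of $\LocX$ gives an exact triangle $\check\cA\to\LX\to\check\cB$. There is also an exact triangle $\cA\to\PX[c(g-1)]\to\cB$. In the \textsf{Tate} case it separates the non-zero sections of a line bundle from the zero section. In the other two cases it separates the non-constant Fourier coefficients from the constant term.

\begin{thm}[Feng--Wang]\label{thm:main}
In each example of Figure \ref{fig}, assume the Geometric Langlands equivalence for $G$, with the compatibilities recalled in \S\ref{sec:GLC}. Then $\LL_G$ matches the outer terms of the two triangles:
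\[
\begin{tikzcd}
\cA\ar[r]\ar[d,mapsto,"\LL_G"] & \PX[c(g-1)]\ar[r] & \cB\ar[d,mapsto,"\LL_G"]\\
\check\cA\ar[r] & \LX\ar[r] & \check\cB.
\end{tikzcd}
\]
In the \textsf{Tate} case it matches the middle terms as well.
\end{thm}

All terms are made explicit in Theorems \ref{thm:Tate}, \ref{thm:Hecke} and \ref{thm:RS}, which are the main theorems of \cite[\S\S6, 7, 8]{FW} respectively. The triangles, the shifts and the hypotheses are those of \cite{FW}, and no result of that paper is used. As in \cite{FW}, nothing is asserted about the middle terms in the last two examples.

\begin{remark}
The Rankin--Selberg method for individual Hecke eigensheaves was geometrized by Lysenko \cite{Lys02}. The work closest in spirit to ours is that of Takaya and Lin \cite{TL}. They treat the Tate and Hecke periods on the Fargues--Fontaine curve, where they compute one weight at a time because chiral algebras are not available. Their examples have linear $\chX$, and their results concern the local correspondence. In higher rank, Chen and Wang \cite{CW} study Gross--Prasad periods over the locus of irreducible local systems, by different methods.
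\end{remark}

\subsection{Methods}
We keep the outline of \cite{FW}: the first terms are Hecke translates of the Whittaker sheaf, and the last terms are Eisenstein series. Our identification of the Eisenstein terms is essentially theirs. What changes is the proof of each of the hard steps.

\subsubsection{Fourier analysis}
In \cite{FW} the period is unfolded using the inversion theorem for the derived Fourier transform \cite{FYZ}. The result is then compared with the Whittaker sheaf using the geometric Casselman--Shalika formula \cite{FGV01} on Drinfeld's compactification. We obtain both steps from the vanishing of $\Gamma_c(\A^1,\exp)$, on classical stacks. For the first we represent $\Gamma(C,L)$ by a map of two vector bundles and exchange two integrals; compare Drinfeld's argument for the functional equation in \cite[Lemma 7.3.6]{BG02}. For the second we translate a section by a torsion section, a device familiar from the Drinfeld--Laumon construction \cite{Lau87}.

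\subsubsection{Functions in place of distributions}
In \cite{FW} the term $\check\cA$ is computed from the coalgebra of distributions at $0\in\chX$. This uses derived infinitesimal neighborhoods, Lie algebroids, chiral Koszul duality \cite{FG12}, the classification of commutative factorization algebras, and a resolution of the quadric cone.

We dualize at the outset. By a relative form of graded local duality (cf.\ \cite{GW78}), $\check\cA$ is dual, degree by degree, to the algebra of \emph{functions} on $\LocX$. That algebra is the value of a left adjoint on $\cO(\chX)$, so a presentation of $\cO(\chX)$ gives a presentation of it. For linear $\chX$ this finishes the computation. For the quadric cone there is one relation, and we spread it over the symmetric powers of $C$. The resulting formula is a special case of Beilinson and Drinfeld's description of functions on spaces of flat sections \cite[\S4.6]{BD04}, but here it has a one-page proof from base change.

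\subsubsection{The extension class}
In the \textsf{Tate} case Feng and Wang observe that the extension group is a line in each degree, and they compute both extension classes. We use the same observation, but only check that neither class is zero.

\section{Notation and conventions}

\subsection{Geometry}
We work over $k=\mathbf{C}$. We write $\Omega$ for the canonical bundle of $C$, and fix a square root $\Omega^{1/2}$. Let $\Div=\coprod_{d\ge0}C^{(d)}$ be the scheme of effective divisors, and put $C^{(d)}=\emptyset$ for $d<0$. The symmetric group is $\Sigma_d$.

In our examples $G=\GL_n^m$, with $(n,m)=(1,1)$, $(2,1)$ or $(2,2)$. Let $\chB\subset\chG$ be the upper triangular subgroup and $\chT$ its torus quotient. Let $\lambda$ be the character of $\chT$, or of $\chB$, given by the product of the $m$ upper left entries. It is also a cocharacter of the dual torus $T$. In every example $\chX\setminus0$ is the orbit of a highest weight vector of $\Std^{\boxtimes m}$, so
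\begin{equation}\label{eq:orbit}
\chX\setminus0=\chG/\ker(\lambda\co\chB\to\G_m).
\end{equation}

\subsection{Automorphic sheaves}
All functors are derived. The $D$-modules that occur on the automorphic side are holonomic, and we push them forward only along representable maps of finite type. Thus base change and the projection formula are available, and vanishing can be checked on stalks at $k$-points. The constant sheaf is $\ulk$, and Tate twists are omitted. For a function $\phi$ we put $\ee(\phi)=\phi^*\exp$, where the exponential $D$-module is normalized to have stalks in degree $0$. We have
\[
\ee(0)\cong\ulk,\qquad\ee(\phi+\phi')\cong\ee(\phi)\otimes\ee(\phi'),\qquad\Gamma_c(\A^1,\exp)=0.
\]

\subsection{Spectral sheaves}
For ind-coherent sheaves and their base change and duality theorems we refer to \cite{Gai13,GR}. Put $S=\Loc_{\chG}$. This stack is quasi-smooth, so $\omega_S$ is a shifted line bundle. We write $\Psi$ for the right adjoint to the inclusion $\IndCoh_{\Nilp}\subset\IndCoh$. It does not change perfect complexes, and for a torus its target is $\QCoh$.

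The scalar matrices in the first factor of $\chG$ act on $\chX$ by scaling. They also act by automorphisms of every local system, so every sheaf on $S$ is a direct sum of \emph{weight} components $F=\bigoplus_{d\in\Z}F_d$. The sign is such that $\Std$ has weight $1$. The same applies to $\Loc_{\chB}$ and $\Loc_{\chT}$, compatibly with the natural functors.

\subsubsection{Families of local systems}
For a scheme $Y$ put
\[
\sD(Y)=\QCoh(S\times Y_{\dR})=\QCoh(S)\otimes\Dmod(Y).
\]
Under this identification, pullback and tensor product are the $!$-pullback and the $!$-tensor product of $D$-modules. For proper $h$, the functor $h_*$ is left adjoint to $h^!$. Any map to a point is denoted $p$. If $Y$ is proper and $\mathcal{V}\in\sD(Y)$ is a family of local systems, then $p_*\mathcal{V}^\vee$ is the \emph{homology} of $Y$ with coefficients in $\mathcal{V}^\vee$. It is a connective perfect complex on $S$, and by Verdier duality its dual is de Rham cohomology:
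\begin{equation}\label{eq:verdier}
(p_*\mathcal{V}^\vee)^\vee\cong\Gamma(Y,\mathcal{V}):=p_*(\mathcal{V}\otimes\ulk_Y).
\end{equation}

\subsubsection{Dirichlet coefficients}
Let $\sigma\in\sD(C)$ be the universal local system of rank $n$. When $m=2$ there are two, $\sigma$ and $\tau$. For $d\ge0$ define a perfect complex of weight $d$ on $S$ by
\begin{equation}\label{eq:Zd}
\cZ_d=\begin{cases}
\Gamma(C^d,\sigma^{\boxtimes d})^{\Sigma_d}=\Sym^d\Gamma(C,\sigma)&m=1,\\[2pt]
\Gamma(C^d\times_{C^{(d)}}C^d,\ \sigma^{\boxtimes d}\boxtimes\tau^{\boxtimes d})^{\Sigma_d\times\Sigma_d}&m=2,
\end{cases}
\end{equation}
and put $\cZ_d=0$ for $d<0$. In the usual notation for external symmetric powers, these are $\Gamma(C^{(d)},\sigma^{(d)})$ and $\Gamma(C^{(d)},\sigma^{(d)}\otimes\tau^{(d)})$. The sum $\bigoplus_d\cZ_d$ is the object written $\Loc^{\spec}(\mathrm{Fact}(\cdots))$ in \cite{FW}.

\part{Tools}

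\section{Fourier analysis}

\subsection{Orthogonality of characters}

\begin{lemma}\label{lem:orth}
\textup{(1)} Let $\G_a$ act on a scheme $Y$ of finite type, and let $\phi$ be a function with $\phi(t\cdot y)=\phi(y)+t$. Then $\Gamma_c(Y,\ee(\phi))=0$.

\textup{(2)} Let $a\co Y'\to Y$ be a torsor under a vector bundle of rank $r$ on a stack $Y$, and let $\phi$ be a function on $Y'$ that is affine-linear along the fibers. Let $i\co Y_0\hookrightarrow Y$ be the zero locus of the linear part of $\phi$, and $\phi_0$ the function on $Y_0$ to which $\phi$ descends. Then $a_!\ee(\phi)\cong i_!\ee(\phi_0)[-2r]$.
\end{lemma}

\begin{proof}
In (1) we have $Y\cong\A^1\times\phi^{-1}(0)$, with $\phi$ the first projection, so the K\"unneth formula applies. In (2), the stalks of $a_!\ee(\phi)$ outside $Y_0$ vanish by (1). Over $Y_0$, use the projection formula and $a_!\ulk\cong\ulk[-2r]$.
\end{proof}

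\subsection{Unfolding}\label{ssec:unfold}
We use two classical stacks over $\Bun_1$. The stack $V$ classifies pairs $(L,s)$ with $s\in H^0(C,L)$. The complement of its zero section is $\Div$. The stack $E$ classifies a line bundle $L$ together with an extension
\[
0\to\Omega^{1/2}\to\cF\to L\otimes\Omega^{-1/2}\to0.
\]
Let $E_d$ be its component where $\deg L=d$. Let $f\co E\to\Bun_2$ send an extension to $\cF$, and let $z\co\Bun_1\to E$ be the split extension. Pulling back an extension along $s$ gives a class in $H^1(C,\Omega)=k$, and hence a function
\[
\ev\co E\times_{\Bun_1}V\to\A^1.
\]
Let $\cK_d$ be the $!$-direct image of $\ee(\ev)$ along $E\times_{\Bun_1}C^{(d)}\to E_d$.

\begin{prop}\label{prop:unfold}
Put $r=d+1-g$. There is an exact triangle on $E_d$,
\[
\cK_d[2r]\to z_!\ulk_{\Bun_1^d}\to\ulk_{E_d}[2r].
\]
\end{prop}

\begin{proof}
All products in this proof are over $\Bun_1^d$. Choose an effective divisor $D_0$ with $d+\deg D_0>2g-2$. Then $\Gamma(C,L)$ is represented by the map of vector bundles
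\[
\partial\co W^0=H^0(C,L(D_0))\longrightarrow W^1=H^0(C,L(D_0)|_{D_0}),
\]
whose ranks satisfy $r_0-r_1=r$. Over $\Bun_1^d$ we have $V=\ker\partial$. Serre duality identifies $E_d$ with the quotient stack $(W^0)^\vee/(W^1)^\vee$, in such a way that $\ev$ is induced by the pairing $\phi$ on $(W^0)^\vee\times W^0$.

We compute the $!$-direct image of $\ee(\phi)$ on $E_d$ in two ways, each time by Lemma \ref{lem:orth}(2). Integrating first over $W^0$ gives the constant sheaf on the zero section of $(W^0)^\vee$, shifted by $[-2r_0]$. So the direct image is $z_!\ulk[-2r_0]$.

Alternatively, integrate first along the $(W^1)^\vee$-torsor $(W^0)^\vee\times W^0\to E_d\times W^0$. Translation by $\eta\in(W^1)^\vee$ adds $\langle\eta,\partial w\rangle$ to $\phi(\xi,w)$. The linear part of $\phi$ therefore vanishes exactly on $E_d\times V$, where $\phi$ descends to $\ev$. So the direct image is $\pr_!\ee(\ev)[-2r_1]$, where $\pr\co E_d\times V\to E_d$ is the projection. We conclude that
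\[
z_!\ulk\cong\pr_!\ee(\ev)[2r].
\]
Now decompose $E_d\times V$ into the open part $s\ne0$ and the closed part $s=0$, on which $\ev$ vanishes.
\end{proof}

\subsection{Modifications of the Whittaker sheaf}\label{ssec:whit}
Let $\Mod_d$ be the stack of inclusions $\cE\subset\cF$ of rank $n$ bundles whose cokernel has length $d$. It maps to $\Bun_n$ by $h_l=\cE$ and by $h_r=\cF$, and to $C^{(d)}$ by $\sum_x\mathrm{length}_x(\cF/\cE)\cdot x$.

Now take $n=2$. Let $\Bun_N^\Omega$ be the stack of extensions $0\to\Omega^{1/2}\to\cE\to\Omega^{-1/2}\to0$, and let $\chi\co\Bun_N^\Omega\to\A^1$ be the extension class. The \emph{Whittaker sheaf} $\sW_2$ is the $!$-direct image of $\ee(\chi)$ on $\Bun_2$.

\begin{prop}\label{prop:CS}
The following two sheaves have isomorphic $!$-direct images on $\Bun_2\times C^{(d)}$, under the maps given by $\cF$ and the divisor:
\[
\ee(\chi)\ \text{ on }\ \Bun_N^\Omega\times_{\Bun_2,h_l}\Mod_d,\qquad\qquad\ee(\ev)\ \text{ on }\ E\times_{\Bun_1}C^{(d)}.
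\]
\end{prop}

\begin{proof}
A point of the first stack consists of a bundle $\cF$ of degree $d$, an injection $\kappa\co\Omega^{1/2}\to\cF$ with cokernel $Q$, and an injection $s\co\Omega^{-1/2}\to Q$. Indeed, $\cE$ is the preimage in $\cF$ of the image of $s$. If $e\in\Ext^1(Q,\Omega^{1/2})$ is the class of $\cF$, then $\chi=s^*e$. The open substack where $Q$ is a line bundle is $E\times_{\Bun_1}C^{(d)}$, and there $\chi=\ev$.

It remains to show that the closed complement contributes zero. We may first push forward along the map that remembers $\cF$, $\kappa$ and the divisor $D$. So fix these data, with $Q$ having torsion subsheaf $Q_t\ne0$. The fiber is the variety of injections $s\co\Omega^{-1/2}\to Q$ whose cokernel has divisor $D$. Let $\bar s$ be the composite of $s$ with $Q\to Q/Q_t$. Then $s$ is injective if and only if $\bar s$ is, and in that case
\[
\mathrm{length}_x(\mathrm{coker}\,s)=\mathrm{length}_x(Q_t)+\mathrm{length}_x(\mathrm{coker}\,\bar s).
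\]
Hence the fiber is stable under translation by $\Hom(\Omega^{-1/2},Q_t)$. The restriction of $e$ to $Q_t$ is non-zero, because otherwise $Q_t$ would embed in $\cF$. By Serre duality there is $s_0\in\Hom(\Omega^{-1/2},Q_t)$ with $s_0^*e=1$. Apply Lemma \ref{lem:orth}(1) to the action $s\mapsto s+ts_0$.
\end{proof}

\section{Local duality and flat sections}

\subsection{Graded local duality}

\begin{lemma}\label{lem:duality}
Let $A=\bigoplus_{d\ge0}A_d$ be a connective graded commutative algebra in $\QCoh(S)$, locally of finite presentation, with $A_0=\cO_S$ and each $A_d$ perfect. Let $\pi\co Y=\Spec_SA\to S$ be the projection, $i\co S\hookrightarrow Y$ the zero section, and $j\co U\hookrightarrow Y$ its complement. Then
\[
\fib(\pi_*\omega_Y\to\pi_*j_*\omega_U)\cong\bigoplus_{d\ge0}A_d^\vee\otimes\omega_S\in\IndCoh(S).
\]
\end{lemma}

\begin{proof}
Let $i_\ell\co Y_\ell\hookrightarrow Y$ be defined by the quotient algebra $A/A_{>\ell}$, and put $J=\colim_\ell i_{\ell*}\omega_{Y_\ell}$. Duality for the finite maps $Y_\ell\to S$ gives $\pi_*J\cong\bigoplus_dA_d^\vee\otimes\omega_S$. Let $K$ be the cone of the trace map $J\to\omega_Y$. Since $j^*J=0$, we have $j^*K=\omega_U$. So we must show that $K\to j_*j^*K$ is an isomorphism. The functor $i^!$ kills the image of $j_*$, and is conservative on sheaves supported on the zero section \cite[\S4.1]{Gai13}. It therefore suffices to show that $i^!K=0$. For this we may replace $S$ by an affine scheme smooth over it.

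Put $M_\ell=\cO_S\otimes_AA_{>\ell}$, the fiber of $\cO_S\to\cO_{S\times_YY_\ell}$. Base change, together with duality for the finite maps $S\times_YY_\ell\to S$, gives
\[
i^!K\cong\colim_\ell\RHom_S(M_\ell,\omega_S).
\]
The $M_\ell$ are connective, so the terms of this colimit are uniformly bounded below, and its vanishing can be tested on cohomology. Each $H^{-b}(M_\ell)$ is a finitely generated $H^0(\cO_S)$-module, so it occupies finitely many degrees of the grading. On the other hand, $M_{\ell'}$ lives in graded degrees greater than $\ell'$. Hence $H^{-b}(M_{\ell'})\to H^{-b}(M_\ell)$ is zero for $\ell'\gg\ell$. Now consider the spectral sequences
\[
\Ext^a_S(H^{-b}(M_\ell),\omega_S)\Longrightarrow\Ext_S^{a+b}(M_\ell,\omega_S).
\]
They have finitely many terms in each total degree, uniformly in $\ell$, and the colimit over $\ell$ of each term is zero. Thus $i^!K=0$.
\end{proof}

\subsection{Functions on the space of flat sections}
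Let $R$ be the commutative algebra in $\sD(C)$ obtained by twisting $\cO(\chX)$ by the universal $\chG$-local system. The functor $p^!$, from commutative algebras in $\QCoh(S)$ to commutative algebras in $\sD(C)$, has a left adjoint, which we denote by $\int$. Being a left adjoint, $\int$ preserves pushouts, that is, relative tensor products. Also $\int\Sym M=\Sym(p_*M)$, since both sides have the same universal property.

\begin{prop}\label{prop:functions}
In each example, $A=\int R$ satisfies the hypotheses of Lemma \ref{lem:duality}, with $A_d$ its part of weight $-d$. Moreover $\LocX=\Spec_SA$ and $A_d^\vee\cong\cZ_d$.
\end{prop}

\begin{proof}
If $m=1$, then $R=\Sym\sigma^\vee$. If $m=2$, then $\chX$ is the zero fiber of the flat map $\det\co\A^2\otimes\A^2\to\A^1$, so $R$ is a pushout of symmetric algebras of local systems. In both cases it follows that $A$ is connective and locally of finite presentation.

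Let $t\co S'\to S$ be a map from an affine derived scheme. A lift of $t$ to $\LocX$ is, by definition, an algebra map $R\to p^!t_*\cO_{S'}$. This is the same as an algebra map $A\to t_*\cO_{S'}$, so $\LocX=\Spec_SA$.

If $m=1$, then $A=\Sym(p_*\sigma^\vee)$, and \eqref{eq:verdier} gives $A_d^\vee\cong\Sym^d\Gamma(C,\sigma)=\cZ_d$. For the rest of the proof let $m=2$.

\medskip\noindent\emph{Step 1: convolution.}
Direct image along addition of divisors makes $\sD(\Div)=\prod_d\sD(C^{(d)})$ a graded symmetric monoidal category. Direct image along a homomorphism of commutative monoids that is proper on each component is symmetric monoidal, and so its right adjoint takes algebras to algebras. In particular the functor $p_*\co\sD(\Div)\to\QCoh(S)$, $F\mapsto\bigoplus_dp_*F_d$, is symmetric monoidal.

For $\ell\ge1$ let $C^\ell_\circ\subset C^\ell$ be the locus of distinct points, and consider the family of homomorphisms
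\[
\phi_\ell\co C^\ell_\circ\times\N^\ell\to\Div,\qquad((x_i),(d_i))\mapsto\textstyle\sum_id_ix_i.
\]
The decompositions of $\sum d_ix_i$ as a sum of two effective divisors correspond exactly to the decompositions of $(d_i)$ in $\N^\ell$. Since $D$-modules ignore nilpotents, base change shows that $\phi_\ell^!$ is a symmetric monoidal functor to $\N^\ell$-graded objects of $\sD(C^\ell_\circ)$. The functors $\phi_\ell^!$ preserve colimits and total degree. They are jointly conservative, because the images of the $\phi_\ell$ cover $\Div$.

\medskip\noindent\emph{Step 2: an algebra on $\Div$.}
Place $\sigma^\vee$ and $\tau^\vee$ on $C^{(1)}$, and form their symmetric algebras for convolution. Let $\Delta\co\Div\to\Div\times\Div$ be the diagonal homomorphism, and define a commutative algebra in $\sD(\Div)$ by
\[
\cR=\Delta^!(\Sym\sigma^\vee\boxtimes\Sym\tau^\vee).
\]
(This is the diagonal product used in \cite[\S8.4]{FW}.) The degree $d$ part of $\Sym\sigma^\vee$ is the $\Sigma_d$-coinvariants of the direct image of $(\sigma^\vee)^{\boxtimes d}$ along $C^d\to C^{(d)}$. Thus base change, \eqref{eq:verdier} and \eqref{eq:Zd} give
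\begin{equation}\label{eq:Rd}
p_*\cR_d\cong\cZ_d^\vee.
\end{equation}
By Step 1, $\phi_\ell^!\cR$ is the subalgebra of $\Sym(\bigoplus_i\sigma_{x_i}^\vee)\otimes\Sym(\bigoplus_i\tau_{x_i}^\vee)$ on which the two multidegrees agree. Since $\cO(\chX)=\bigoplus_d\Sym^d\Std^\vee\boxtimes\Sym^d\Std^\vee$, this says that
\begin{equation}\label{eq:fibers}
\phi_\ell^!\cR\cong R_{x_1}\otimes\cdots\otimes R_{x_\ell},
\end{equation}
which is the twist of $\cO(\chX^\ell)$ by the universal $\chG^\ell$-local system on $C_\circ^\ell$.

\medskip\noindent\emph{Step 3: a presentation.}
For any graded commutative algebra $B$, put $\Rel(B)=\fib(\Sym^2B_1\to B_2)$. The composite $\Rel(B)\to B$ comes with a null-homotopy, so there is a canonical algebra map
\begin{equation}\label{eq:pres}
\Sym(B_1)\otimes_{\Sym\Rel(B)}\mathbf{1}\longrightarrow B.
\end{equation}
Its formation commutes with symmetric monoidal functors that preserve colimits and degrees.

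For $B=\cO(\chX^\ell)$, the space $\Rel(B)$ is spanned by the $\ell$ determinants. They form a regular sequence that cuts out $\chX^\ell$, so \eqref{eq:pres} is an isomorphism. By \eqref{eq:fibers} it is then an isomorphism for each $\phi_\ell^!\cR$. By conservativity it is an isomorphism for $\cR$.

Moreover $\cO(\chX^2)$ has no relation of bidegree $(1,1)$, so $\Rel(\cR)\in\sD(C^{(2)})$ vanishes off the diagonal. By Kashiwara's lemma, $\cR$ is therefore a pushout of algebras of the form $\Sym(\iota_{d*}M)$, where $M\in\sD(C)$, $d\in\{1,2\}$, and $\iota_d\co C\hookrightarrow C^{(d)}$ is the map $x\mapsto d\cdot x$. (The unit $\mathbf{1}$ is the case $M=0$.)

\medskip\noindent\emph{Step 4: conclusion.}
Let $B$ be a commutative algebra in $\sD(\Div)$. Restrict the unit map $B\to p^!p_*B$ along $\phi_1$ and sum over the degrees. This gives an algebra map $\phi_1^!B\to p^!p_*B$ in $\sD(C)$, and by adjunction a natural map
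\[
\textstyle\int\phi_1^!B\longrightarrow p_*B.
\]
Both sides preserve pushouts. For $B=\Sym(\iota_{d*}M)$ both sides equal $\Sym(p_*M)$, and the map is the identity on generators. By Step 3 the map is an isomorphism for $B=\cR$. Since $\phi_1^!\cR=R$, we obtain $A\cong\bigoplus_dp_*\cR_d$, and \eqref{eq:Rd} finishes the proof.
\end{proof}

From now on $U\subset\LocX$ is the complement of the zero section. Combining Lemma \ref{lem:duality} with Proposition \ref{prop:functions} gives the spectral triangle.

\begin{cor}\label{cor:spec}
In each example, the weight $d$ part of the local cohomology triangle along the zero section is
\[
\cZ_d\otimes\omega_S\to(\pi_*\omega)_d\to((\pi|_U)_*\omega_U)_d.
\]
\end{cor}

\section{Geometric Langlands equivalence}\label{sec:GLC}

The equivalence $\LL_G$ is due to Laumon and Rothstein for tori \cite{Lau96,Rot96}; for general groups see \cite{Gai15,GLC}. We use it only through the properties (W), (H) and (E) below. These are the hypotheses of \cite[\S5]{FW}, with the normalizations used in \cite[\S\S6.4, 7.4, 8.4]{FW}. The equivalence for a product of groups is the tensor product of the equivalences. For a torus this holds for every decomposition as a product of copies of $\GL_1$.

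\subsection{Whittaker compatibility}
Write $\triv$ for the map from $\pt$ given by the trivial line bundle, or by the trivial rank one local system. Put $\delta=\triv_!k\in\Dmod(\Bun_1)$ and $\cO_{\triv}=\Psi(\triv_*k)\in\QCoh(\Loc_1)$. The equivalences for $\GL_1$ and $\GL_2$ are normalized so that
\begin{equation}
\delta[g-1]\mapsto\omega_{\Loc_1},\qquad\ulk_{\Bun_1^d}[g-1]\mapsto(\cO_{\triv})_d,\qquad\sW_2[3(g-1)]\mapsto\omega_{\Loc_2}.\tag{W}
\end{equation}

\subsection{Hecke compatibility}
Let $I$ be a finite set and $\varrho$ a finite-dimensional representation of $\chG^I$. It determines a family of local systems $\varrho^{\mathrm{univ}}\in\sD(C^I)$. It also determines a Satake sheaf $\Sat(\varrho)$ on the Hecke stack with legs in $C^I$, which we take to be perverse on the fibers over $\Bun_G\times C^I$. For $Y\subset C^I$ closed and $F$ holonomic, Hecke compatibility gives
\begin{equation}
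h_{r!}\bigl(h_l^*F\otimes\Sat(\varrho)\otimes\mathrm{leg}^*\ulk_Y\bigr)\xmapsto{\LL_G}\Gamma(Y,\varrho^{\mathrm{univ}})\otimes\LL_G(F),\tag{H}
\end{equation}
compatibly with isomorphisms of triples $(I,\varrho,Y)$.

For $\GL_n$, the sheaf $\Sat(\Std^{\boxtimes d})$ is the direct image of $\ulk[d(n-1)]$ from the stack $\widetilde{\Mod}_d$ of chains $\cE_0\subset\cdots\subset\cE_d$ with steps of length one. Where the legs are distinct, its $\Sigma_d$-equivariant structure is the natural one on a shifted constant sheaf.

Define $H_d=h_{r!}h_l^*[dm(n-1)]$, using the correspondence $\Mod_d$ if $m=1$, and $\Mod_d\times_{C^{(d)}}\Mod_d$ if $m=2$. The sum $\bigoplus_dH_d$ is the Hecke operator in the theorems of \cite{FW}.

\begin{lemma}\label{lem:Hecke}
For holonomic $F$ we have $\LL_G(H_dF)\cong\cZ_d\otimes\LL_G(F)$.
\end{lemma}

\begin{proof}
The map $\nu\co\widetilde{\Mod}_d\to\Mod_d$ is, locally in the smooth topology, the Grothendieck--Springer map for $\mathfrak{gl}_d$. So it is a proper small map of smooth stacks, and it is a $\Sigma_d$-torsor over the multiplicity-free locus \cite[Theorem 3.3.1]{Lau87}. Hence $\nu_!\ulk$ is, up to shift, the intermediate extension of its restriction to that locus, and $(\nu_!\ulk)^{\Sigma_d}=\ulk$.

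For $m=1$, apply (H) to $\varrho=\Std^{\boxtimes d}$ and $Y=C^d$, and take $\Sigma_d$-invariants. For $m=2$, apply (H) to $d$ copies of the standard representation of each factor, with $Y=C^d\times_{C^{(d)}}C^d$. By base change, the kernel pushes forward to the $*$-restriction of $(\nu_!\ulk\boxtimes\nu_!\ulk)[2d]$ to $\Mod_d\times_{C^{(d)}}\Mod_d$. Now take $\Sigma_d\times\Sigma_d$-invariants.
\end{proof}

\subsection{Eisenstein compatibility}
Let $\chp\co\Loc_{\chB}\to\Loc_{\chG}$ and $\chq\co\Loc_{\chB}\to\Loc_{\chT}$ be the natural maps, and put $\Eis^{\spec}=\chp_*\chq^!$. For $\GL_2$, let $\Bun_B$ classify line bundles $L_1,L_2$ together with an extension
\[
0\to L_2\otimes\Omega^{1/2}\to\cF\to L_1\otimes\Omega^{-1/2}\to0.
\]
It has maps $\mathsf{p}=\cF$ to $\Bun_2$ and $\mathsf{q}=(L_1,L_2)$ to $\Bun_T$. Put $\Eis=\mathsf{p}_!\mathsf{q}^*[\deg L_1-\deg L_2+g-1]$. For $\GL_2\times\GL_2$ let $\Eis$ be the tensor square of this functor, and for $\GL_1$ let it be the identity. With the translation and the shift built in this way, Eisenstein compatibility reads
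\begin{equation}
\LL_G\circ\Eis\cong\Eis^{\spec}\circ\LL_T.\tag{E}
\end{equation}

\begin{prop}\label{prop:Eis}
In each example $\Psi((\pi|_U)_*\omega_U)\cong\Eis^{\spec}(\lambda^!\cO_{\triv})$, and
\[
\Eis(\lambda_!\ulk_{\Bun_1^d})[mn(g-1)]\xmapsto{\LL_G}\Eis^{\spec}(\lambda^!\cO_{\triv})_d.
\]
\end{prop}

\begin{proof}
Choose an isomorphism $T\cong\GL_1^{mn}$ under which $\lambda$ is the first coordinate. Then $\lambda_!\ulk=\ulk\boxtimes\delta^{\boxtimes(mn-1)}$ and $\lambda^!\cO_{\triv}=\cO_{\triv}\boxtimes\omega^{\boxtimes(mn-1)}$. So the second assertion follows from (W) and (E).

A flat section that vanishes at one point vanishes identically. Hence, by \eqref{eq:orbit},
\[
U=\Map(C_{\dR},(\chX\setminus0)/\chG)=\Loc_{\chB}\times_{\Loc_1}\pt,
\]
and base change gives $(\pi|_U)_*\omega_U\cong\chp_*\chq^!\lambda^!(\triv_*k)$. It remains to move $\Psi$ inside. That is, we must show $\Psi\chp_*\chq^!\lambda^!F=0$, where $F$ is the cone of $\cO_{\triv}\to\triv_*k$. Note that $\Psi F=0$.

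We recall two rules from \cite[\S7.1]{AG15}, which extend to stacks by smooth descent. Let $h\co Y_1\to Y_2$ be a map of quasi-smooth stacks. Let $\Lambda_i\subset\Sing(Y_i)$ be closed conical subsets, with co-localizations $\Psi_{\Lambda_i}$.
\begin{itemize}
\item If $\Sing(h)^{-1}(\Lambda_1)\subset\Lambda_2\times_{Y_2}Y_1$, then $h^!$ takes $\ker\Psi_{\Lambda_2}$ into $\ker\Psi_{\Lambda_1}$.
\item If $h$ is schematic and proper and $\Sing(h)(\Lambda_2\times_{Y_2}Y_1)\subset\Lambda_1$, then $h_*$ takes $\ker\Psi_{\Lambda_1}$ into $\ker\Psi_{\Lambda_2}$.
\end{itemize}
A point of $\Sing(\Loc_{\chB})$ is a $\chB$-local system with a flat section $\xi$ of its coadjoint bundle. Let $\Lambda$ be the locus $\xi(\zeta)=0$, where the central element $\zeta\in\mathrm{Lie}(\chB)$ is the identity matrix of the first factor. Since $d\lambda(\zeta)=1$, the first rule gives $\Psi_\Lambda\chq^!\lambda^!F=0$. Since nilpotent matrices have trace zero, the second rule then gives $\Psi\chp_*\chq^!\lambda^!F=0$.
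\end{proof}

\part{Examples}

\section{Tate period}

\subsection{Setup}
Here $G=\GL_1$ and $\Bun_G^X$ is the stack $V$ of \S\ref{ssec:unfold}. Thus $\PX$ is the $!$-direct image of $\ulk_V$ on $\Bun_1$.

\begin{thm}\label{thm:Tate}
The equivalence $\LL_G$ takes the triangle \eqref{eq:Tate aut} below, shifted by $[g-1]$, to the triangle \eqref{eq:Tate spec}. In particular $\PX[g-1]\xmapsto{\LL_G}\LX$.
\end{thm}

\subsection{Spectral side}
We have $U=\pt$, so Corollary \ref{cor:spec} gives
\begin{equation}\label{eq:Tate spec}
\cZ_d\otimes\omega_S\to(\LX)_d\to(\cO_{\triv})_d.
\end{equation}

\begin{lemma}\label{lem:Tate}
For $d\ge0$ the space $\Hom((\cO_{\triv})_d,\cZ_d\otimes\omega_S[1])$ is one-dimensional, and the connecting map of \eqref{eq:Tate spec} is a non-zero element of it.
\end{lemma}

\begin{proof}
The functor $\Psi\co\IndCoh(S)\to\QCoh(S)$ is fully faithful on objects that are bounded below, so we may compute before applying it. Let $\iota\co\mathrm{B}\G_m\hookrightarrow\Loc_1$ be the closed embedding at the trivial local system. Then $(\triv_*k)_d=\iota_*\Std^{\otimes d}$. Since $\omega_{\mathrm{B}\G_m}\cong\cO[-1]$, we have
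\[
\iota^!(\cZ_d\otimes\omega_S[1])\cong\Sym^d\Gamma(C,\ulk)\otimes\Std^{\otimes d}.
\]
By adjunction the space in question is $H^0(\Sym^d\Gamma(C,\ulk))=k$.

Applying $\triv^!$ to the triangle gives the weight $d$ part of the triangle of local cohomology of $\omega_Y$ at the origin, where $Y=\Map(C_{\dR},\A^1)$. Constant maps and evaluation at a point of $C$ give $\G_m$-equivariant maps $\A^1\to Y\to\A^1$ whose composite is the identity. They are isomorphisms on classical truncations, hence proper. Their trace maps exhibit the triangle for $\A^1$ as a retract of the triangle for $Y$. For $\A^1$ the connecting map is a shift of
\[
k[t^{\pm1}]\,dt\longrightarrow k[t^{\pm1}]\,dt\big/k[t]\,dt,
\]
which is non-zero on the element $t^{-d-1}dt$ of weight $d$.
\end{proof}

\subsection{Automorphic side}
Let $\AJ\co C^{(d)}\to\Bun_1^d$ be the map $D\mapsto\cO(D)$. Decomposing $V$ into $\Div$ and the zero section gives
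\begin{equation}\label{eq:Tate aut}
\AJ_!\ulk_{C^{(d)}}\to\PX|_{\Bun_1^d}\to\ulk_{\Bun_1^d}.
\end{equation}
For $d\ge0$ this triangle does not split. Indeed, take $L$ of degree $d$ with $h^0(L)>0$. The stalk of $\PX$ at $L$ is $k[-2h^0(L)]$, which does not have $k$ as a direct summand.

\subsection{Comparison}
\begin{proof}[Proof of Theorem \ref{thm:Tate}]
By base change $\AJ_!\ulk_{C^{(d)}}=H_d\delta$. So the first terms match by Lemma \ref{lem:Hecke} and (W), and the last terms match by (W). For $d<0$ the first terms vanish and we are done. For $d\ge0$, the two connecting maps become non-zero elements of the same line, by Lemma \ref{lem:Tate}. After rescaling the isomorphism between the first terms they are equal, so the triangles are isomorphic. Finally, sum over $d$.
\end{proof}

\section{Hecke period}

\subsection{Setup}
Here $G=\GL_2$, and $\Bun_G^X=\Bun_1$ maps to $\Bun_2$ by $L\mapsto\Omega^{1/2}\oplus(L\otimes\Omega^{-1/2})$. In the notation of \S\ref{ssec:unfold}, $\PX=f_!z_!\ulk$.

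\subsection{Spectral side}
We have $\lambda^!\cO_{\triv}=\cO_{\triv}\boxtimes\omega_{\Loc_1}$. Corollary \ref{cor:spec} and Proposition \ref{prop:Eis} give
\begin{equation}\label{eq:Hecke spec}
\bigoplus_{d\ge0}\cZ_d\otimes\omega_S[d]\to\LX\to\bigoplus_{d\in\Z}\Eis^{\spec}(\cO_{\triv}\boxtimes\omega_{\Loc_1})_d[d].
\end{equation}

\subsection{Automorphic side}
Pushing Proposition \ref{prop:CS} forward to $\Bun_2$ gives $f_!\cK_d\cong H_d\sW_2[-d]$. Apply $f_![5(g-1)]$ to Proposition \ref{prop:unfold}. Since $2r=2d-2(g-1)$, we obtain
\begin{equation}\label{eq:Hecke aut}
\bigoplus_{d\ge0}H_d\sW_2[3(g-1)+d]\to\PX[5(g-1)]\to\bigoplus_{d\in\Z}f_!\ulk_{E_d}[3(g-1)+2d].
\end{equation}

\subsection{Comparison}
\begin{thm}\label{thm:Hecke}
The equivalence $\LL_G$ takes the first and last terms of \eqref{eq:Hecke aut} to the first and last terms of \eqref{eq:Hecke spec}.
\end{thm}

\begin{proof}
The first terms match by Lemma \ref{lem:Hecke} and (W). The stack $E$ is the base change of $\mathsf{q}\co\Bun_B\to\Bun_T$ along $\lambda\co L\mapsto(L,\cO)$. Therefore
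\[
f_!\ulk_{E_d}[3(g-1)+2d]\cong\Eis(\lambda_!\ulk_{\Bun_1^d})[2(g-1)][d],
\]
and the last terms match by Proposition \ref{prop:Eis}.
\end{proof}

\section{Singular Rankin--Selberg period}

\subsection{Setup}
Here $G=\GL_2\times\GL_2$, and $\Bun_G^X=E$ maps to $\Bun_G$ by $(f,f)$. Put $E^2=E\times_{\Bun_1}E$, with components $E_d^2$. Let $f_2\co E^2\to\Bun_G$ be given by $f$ on each factor. Then $\PX=f_{2!}\Delta_{E!}\ulk$, where $\Delta_E\co E\to E^2$ is the diagonal.

\subsection{Spectral side}
Corollary \ref{cor:spec} and Proposition \ref{prop:Eis} give
\begin{equation}\label{eq:RS spec}
\bigoplus_{d\ge0}\cZ_d\otimes\omega_S\to\LX\to\Eis^{\spec}(\lambda^!\cO_{\triv}).
\end{equation}
Here $\lambda^!\cO_{\triv}\in\QCoh(\Loc_{\chT})$ is the direct image of the dualizing complex of the stack of local systems for the three-dimensional torus $\ker\lambda\subset\chT$. This is how the last term is written in \cite{FW}.

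\subsection{Automorphic side}
The diagonal $\Delta_E$ is the base change of $z$ along the difference map $\mu\co E^2\to E$, $(e_1,e_2)\mapsto e_1-e_2$. Hence $\PX\cong f_{2!}\mu^*z_!\ulk$, and we can apply $f_{2!}\mu^*$ to Proposition \ref{prop:unfold}.

\begin{lemma}
We have $f_{2!}\mu^*\cK_d\cong H_d(\sW_2\boxtimes\sW_2)[-2d]$.
\end{lemma}

\begin{proof}
By base change, the left side is the $!$-direct image of $\ee(\ev(e_1,s)-\ev(e_2,s))$ from
\[
E^2\times_{\Bun_1}C^{(d)}=(E\times_{\Bun_1}C^{(d)})\times_{C^{(d)}}(E\times_{\Bun_1}C^{(d)}).
\]
The involution $e_2\mapsto-e_2$ only changes the sign of the inclusion $\Omega^{1/2}\to\cF_2$, so it is an automorphism over $\Bun_G$. We may therefore replace the sheaf by $\ee(\ev)\boxtimes_{C^{(d)}}\ee(\ev)$. By Proposition \ref{prop:CS} and the K\"unneth formula over $C^{(d)}$, its direct image is that of $\ee(\chi)\boxtimes\ee(\chi)$ from
\[
(\Bun_N^\Omega\times\Bun_N^\Omega)\times_{\Bun_G}(\Mod_d\times_{C^{(d)}}\Mod_d).
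\]
By base change this is $h_{r!}h_l^*(\sW_2\boxtimes\sW_2)$.
\end{proof}

After shifting by $[8(g-1)]$ we obtain
\begin{equation}\label{eq:RS aut}
\bigoplus_{d\ge0}H_d(\sW_2\boxtimes\sW_2)[6(g-1)]\to\PX[8(g-1)]\to\bigoplus_{d\in\Z}f_{2!}\ulk_{E_d^2}[6(g-1)+2d].
\end{equation}

\subsection{Comparison}
\begin{thm}\label{thm:RS}
The equivalence $\LL_G$ takes the first and last terms of \eqref{eq:RS aut} to the first and last terms of \eqref{eq:RS spec}.
\end{thm}

\begin{proof}
By (W), $\LL_G$ takes $(\sW_2\boxtimes\sW_2)[6(g-1)]$ to $\omega_S$. So the first terms match by Lemma \ref{lem:Hecke}. The stack $E^2$ is the base change of $\mathsf{q}\times\mathsf{q}$ along $\lambda\co L\mapsto((L,\cO),(L,\cO))$. Therefore
\[
f_{2!}\ulk_{E_d^2}[6(g-1)+2d]\cong\Eis(\lambda_!\ulk_{\Bun_1^d})[4(g-1)],
\]
and the last terms match by Proposition \ref{prop:Eis}.
\end{proof}

Theorems \ref{thm:Tate}, \ref{thm:Hecke} and \ref{thm:RS} together prove Theorem \ref{thm:main}.

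\end{document}
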